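# Recognizing Q-manifold bundles: property C is sharp, and a Čech criterion without it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Valov and West gave a fibre-by-fibre homological criterion for an ANR-fibration with compact fibres to be a Hilbert cube manifold bundle, over a locally compact paracompact C-space. We show that their criterion holds over a paracompact space if and only if that space has property C. We then prove a fibred form of the criterion, stated in Čech cohomology, over every locally compact paracompact base. This answers West's question QM22 for such bases, with no dimension hypothesis.

## 1. Introduction

All bases are paracompact Hausdorff spaces, $I=[0,1]$, and $Q=I^{\mathbb N}$. "Fibred" means fibre-preserving.

Call $p:E\to B$ *elementary* if there are

- a separable, locally compact, metrizable ANR $X$ such that $E$ is closed in $B\times X$ and $p$ is the projection;
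- a fibred retraction $r=(r_b):B\times X\to E$;
- a fibred homotopy $R=(R_b)$ in $B\times X$ from $r$ to $\mathrm{id}\times r_{b_0}$, for some $b_0\in B$.

A *fibration* is a map with nonempty compact fibres that is elementary over a neighbourhood of each point. These are the locally compact ANR-fibrations with compact fibres of [TW, VW].

The *fibred disjoint $n$-disks property* (fibred $DD^nP$) says that any two fibred maps $B\times I^n\to E$ can be approximated, within any open cover of $E$, by fibred maps with disjoint images. A space is a *C-space* if for every sequence of open covers $\mathcal U_n$ there are disjoint open families $\mathcal V_n$ refining $\mathcal U_n$ whose union is a cover.

### Known results

Daverman and Walsh [DW] characterized $Q$-manifolds homologically. In the form due to Banakh–Repovš [BR] and Karassev–Valov [KV], a compact ANR $Y$ is a $Q$-manifold if and only if

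1. $Y$ has the disjoint 2-disks property, and
2. for each $n\ge2$, the maps whose image is a homological $Z_n$-set are dense in $C(I^n,Y)$.

Here a closed set $A$ is a *homological $Z_n$-set* if $H_q(U,U\setminus A)=0$ for all open $U$ and all $q\le n$.

Chapman and Ferry [CF] proved a local triviality theorem for Hurewicz fibrations with compact $Q$-manifold fibres over finite-dimensional bases. Toruńczyk and West [TW] characterized $Q$-manifold bundles by the fibred $DD^nP$ for all $n$. Over certain infinite-dimensional compacta there are fibrations with fibre $Q$ that are not bundles [TW, D1].

West [W2, QM22] asked for a Čech cohomology version of the Toruńczyk–West theory along the lines of [DW]. The best previous answer known to me is the following.

**Theorem** (Valov–West [VW]). *A fibration over a locally compact C-space is a $Q$-manifold bundle if and only if every fibre satisfies (1) and (2).*

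### New results

The first theorem removes local compactness and shows that the class of bases cannot be enlarged further.

**Theorem A.** *For a paracompact space $B$ the following are equivalent.*

- (a) *$B$ is a C-space.*
- (b) *Every fibration over $B$ whose fibres satisfy (1) and (2) is a $Q$-manifold bundle.*
- (c) *Every fibration over $B$ with all fibres homeomorphic to $Q$ is isomorphic to $B\times Q$.*
- (d) *Every fibration over $B$ with all fibres homeomorphic to $Q$ has two disjoint sections.*

Beyond C-spaces, therefore, the conditions must themselves be fibred. Let $B$ be compact. For $K\subset B$ closed and $U\subset E$ open, let $\Gamma(K,U)$ be the space of sections $K\to U$ with the uniform topology. An open pair $V\subset U$ in $E$ gives a presheaf of integral singular chain complexes on $B$,
$$\mathcal S_*(U,V):\quad W\longmapsto S_*\big(\Gamma(\overline W,U),\Gamma(\overline W,V)\big).$$
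Let $\mathbb H_q(U,V)$ be the Čech hypercohomology of $B$ in degree $-q$ with these coefficients. Section 4 gives the explicit complex. When $B$ is a point, this group is $H_q(U,V)$.

A closed set $A\subset E$ is a *fibred homological $Z_n$-set* if $\mathbb H_q(U,U\setminus A)=0$ for all open $U$ and all integers $q\le n$. Let $\mathcal M_n$ be the space of fibred maps $B\times I^n\to E$ with the uniform topology. The fibred forms of (1) and (2) are:

- **(F1)** The fibred $DD^2P$ holds.
- **(F2)** For each $n\ge2$, the maps whose image is a fibred homological $Z_n$-set are dense in $\mathcal M_n$.

We say that conditions hold *locally* if every point of the base has arbitrarily small compact neighbourhoods over which they all hold.

**Theorem B.** *A fibration over a locally compact paracompact space is a $Q$-manifold bundle if and only if (F1) and (F2) hold locally.*

There is also a version of (F2) that uses only the ordinary homology of the fibres.

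- **(F2′)** For each $n$, the maps whose image meets every fibre in a homological $Z_\infty$-set of that fibre are dense in $\mathcal M_n$.

**Theorem C.** *If $B$ is locally compact and its compact subsets have finite integral cohomological dimension, then (F2) may be replaced by (F2′) in Theorem B.*

Section 8 shows that in Theorem B one cannot replace (F1) by condition (1) on the fibres, nor (F2) by (F2′).

Theorem B answers QM22 for all locally compact bases, in the formulation by homological $Z$-maps adopted in [VW]. We give no homological criterion over bases that are neither locally compact nor C-spaces. The main new tool is a fibred Hurewicz theorem for $Z$-sets, Theorem 5.1.

## 2. Preliminaries

We use three main external results.

**Toruńczyk–West** ([TW, Theorem 2.3], in the form used in [VW]). A fibration with the fibred $DD^nP$ for all $n$ is a $Q$-manifold bundle.

**Uspenskij** [U]. Let $B$ be a paracompact C-space and let $\Omega\subset B\times Y$ be open. If every slice $\Omega_b$ is nonempty and contractible, then $\Omega$ contains the graph of a continuous map $B\to Y$.

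**Goodwillie** [G, Theorem 2.6]. Let $\mathcal Y$ be a cube of spaces, that is, a covariant functor on the subsets of $[m]=\{1,\dots,m\}$. It is *$k$-cartesian* if $\mathcal Y(\emptyset)\to\operatorname{holim}_{T\ne\emptyset}\mathcal Y(T)$ is $k$-connected. Suppose that for each nonempty $T$ the face indexed by the supersets of $[m]\setminus T$ is $k(T)$-cartesian, where $k(T)$ is nondecreasing in $T$. Then
$$\operatorname{hocolim}_{T\ne[m]}\mathcal Y(T)\longrightarrow\mathcal Y([m])$$
is $\big(m-1+\min\sum_\alpha k(T_\alpha)\big)$-connected. The minimum is over partitions $\{T_\alpha\}$ of $[m]$ into nonempty sets.

Give $X$ a complete metric. Give $Q$ the metric $d(x,y)=\sup_i|x_i-y_i|/i$, whose balls are convex. For $j\in\{0,1\}$ and $t\in I$, define $\theta^j_t:Q\to Q$ by
$$\theta^j_t(x)_i=(1-\min(1,it))\,x_i+j\min(1,it).$$
This map moves points by at most $t$. For $t>0$ its values are sequences eventually equal to $j$. Hence
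$$\theta^0_s(Q)\cap\theta^1_t(Q)=\emptyset\qquad(s,t>0).\tag{2.1}$$

**Lemma 2.1.** *Let $P$ be compact, $Y$ metric, and $f:B\times P\to Y$ continuous. Let $\mathcal V$ be a family of open subsets of $B\times Y$ covering all points $(b,f(b,x))$. There is a continuous $\varepsilon:B\to(0,1]$ such that each set $\{b\}\times\operatorname{Ball}(f(b,x),\varepsilon(b))$ lies in a member of $\mathcal V$.*

*Proof.* By continuity, a positive constant works near each point of $B\times P$. By compactness of $P$, a constant works over a neighbourhood of each point of $B$. Combine these constants by a partition of unity. ∎

Put $\Lambda=Q\times[0,1)$. Call an elementary fibration *standard* if there are an open set $M\subset Q$ and a fibred homeomorphism $h:B\times M\to E\times\Lambda$. We then have fibred maps
$$\pi=\mathrm{pr}_E\circ h:B\times M\to E,\qquad \iota=h^{-1}(\,\cdot\,,0):E\to B\times M,\qquad \pi\iota=\mathrm{id}.$$
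Being elementary or standard is preserved by pullback. The choice of $b_0$ does not matter, since all the maps $r_b$ are homotopic. Convex combinations of fibred maps into $B\times Q$ are taken in the $Q$-coordinate.

The following reduction comes from [VW].

**Lemma 2.2.** *A fibration is standard over all sufficiently small closed neighbourhoods of any point.*

*Proof.* We may assume $p$ is elementary. Given fibred maps $f_0,f_1:B\times I^n\to E\times Q$, compose the $Q$-coordinate of $f_j$ over $b$ with $\theta^j_{\varepsilon(b)/2}$. The new images are disjoint by (2.1). By Lemma 2.1, a suitable $\varepsilon$ makes the change as small as required.

Thus $E\times Q\to B$ is a $Q$-manifold bundle by [TW]. Finally, the product of a $Q$-manifold with $[0,1)$ embeds as an open subset of $Q$ [Ch]. ∎

## 3. Proof of Theorem A

**(a)⇒(b).** The fibres are $Q$-manifolds by [KV]. Closed subsets of C-spaces are C-spaces, so by Lemma 2.2 we may assume $p$ is standard. We verify the fibred $DD^nP$.

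Let $P=P_0\sqcup P_1$ consist of two copies of $I^n$. Let $f:B\times P\to E$ be fibred and let $\mathcal V$ be an open cover of $E$. Write $\iota f(b,x)=(b,\tilde f_b(x))$. Apply Lemma 2.1 to $\tilde f$ and the family $\pi^{-1}\mathcal V$ in $B\times Q$ to obtain $\varepsilon$. Put
$$Y_b=\{g\in C(P,Q):d(g,\tilde f_b)<\varepsilon(b)\}\subset C(P,M),$$
$$\Omega=\{(b,g):g\in Y_b,\ \pi_bg(P_0)\cap\pi_bg(P_1)=\emptyset\}.$$
The set $\Omega$ is open in $B\times C(P,Q)$.

A map $I^k\to Y_b$ amounts to two maps $I^{k+n}\to M\cong E_b\times\Lambda$. Since $E_b$ is a $Q$-manifold, their $E_b$-components can be made disjoint by an arbitrarily small change. So every map $I^k\to Y_b$ can be approximated by maps into $\Omega_b$. In particular $\Omega_b\neq\emptyset$.

Given a sphere in $\Omega_b$, fill it in the convex set $Y_b$ and approximate the filling in $\Omega_b$. If the approximation is close, the straight homotopy between the two boundary spheres stays in $\Omega_b$. Thus $\Omega_b$ is weakly contractible. It is an ANR, being open in a convex subset of a normed space, so it is contractible.

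Uspenskij's theorem gives a continuous selection $b\mapsto g_b\in\Omega_b$. The map $(b,x)\mapsto\pi(b,g_b(x))$ is $\mathcal V$-close to $f$, and its two halves have disjoint images. Now apply [TW].

**(b)⇒(c).** The homeomorphism group of $Q$ is contractible [R]. Hence every locally trivial $Q$-bundle over a paracompact space is trivial.

**(c)⇒(d)** is clear.

**(d)⇒(a).** Let $\mathcal U_1,\mathcal U_2,\dots$ be open covers of $B$, and let $\mathcal W_n$ be a common open refinement of $\mathcal U_{2n-1}$ and $\mathcal U_{2n}$. We encode these covers in a product of trees with varying edge lengths.

Choose a locally finite partition of unity subordinate to $\mathcal W_n$. List its values at $b$ as $\mu_{n,1}(b)\ge\mu_{n,2}(b)\ge\cdots$, padded with zeros. Put
$$\varphi_{n,k}=\mu_{n,k}-\mu_{n,k+1}.$$
These functions are continuous and satisfy $0\le\varphi_{n,k}\le1/k$. For fixed $n$ and $b$, at least one and only finitely many of them are positive.

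On the open set $G_{n,k}=\{\varphi_{n,k}>0\}$, the set of indices of the $k$ largest values is well defined and locally constant. Hence $G_{n,k}$ is a disjoint union of open *pieces*, each contained in a member of $\mathcal W_n$.

Let $(e_k)$ be the standard basis of $\ell_2$ and put
$$\Sigma=\bigcup_k[0,1/k]\,e_k,\qquad \Sigma_n(b)=\bigcup_k[0,\varphi_{n,k}(b)]\,e_k.$$
The space $\Sigma$ is a dendrite, so $X=\Sigma^{\mathbb N}$ is a compact AR. The formula $te_k\mapsto\min(t,\varphi_{n,k}(b))e_k$ retracts $\Sigma$ onto $\Sigma_n(b)$. It is jointly continuous, since each leg $(0,1/k]e_k$ is open in $\Sigma$ and the retraction does not increase norms. Therefore
$$E=\{(b,x)\in B\times X: x_n\in\Sigma_n(b)\text{ for all }n\}\tag{3.1}$$
is a fibred retract of $B\times X$. Since $X$ is contractible, $E\to B$ is elementary. Each fibre is a countably infinite product of nondegenerate finite trees, and so is homeomorphic to $Q$ [W1].

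By (d) there are disjoint sections $s^0,s^1$. Put
$$V^j_{n,k}=\{b:s^j_n(b)\in(0,1/k]e_k\}\subset G_{n,k}.$$
For fixed $j$ and $n$ these open sets are pairwise disjoint. Intersect each $V^j_{n,k}$ with the pieces of $G_{n,k}$. This gives a disjoint open family $\mathcal V_{2n-j}$ refining $\mathcal U_{2n-j}$.

For every $b$, at least one of $s^0(b)$ and $s^1(b)$ has a nonzero coordinate. So these families together cover $B$. ∎

## 4. The fibred Čech groups

In Sections 4 and 5 the base $B$ is compact. The definitions apply to open subsets of $E$ and of $B\times Q$.

For a finite open cover $\mathcal W=(W_1,\dots,W_m)$ of $B$, put $W_T=\bigcap_{i\in T}W_i$ and
$$C_q(\mathcal W;U,V)=\bigoplus_{\emptyset\ne T\subset[m]}S_{q+|T|-1}\big(\Gamma(\overline{W_T},U),\Gamma(\overline{W_T},V)\big).$$
The differential is $D=\delta+(-1)^{|T|-1}\partial$, where $\delta$ is the alternating Čech coboundary. The space of sections over $\emptyset$ is a point. As usual, the maps induced on homology by refinement do not depend on the refinement function. We set
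$$\mathbb H_q(U,V)=\varinjlim_{\mathcal W}H_q\big(C_*(\mathcal W;U,V)\big).$$

These groups are natural for fibred maps of pairs and have the exact sequence of a triple. They are invariant under fibred homotopy, because the prism operator commutes with restriction. Every chain sweeps out a compact subset of the total space, which we call its *carrier*. Restriction of global sections gives a natural map
$$\kappa:H_q\big(\Gamma(B,U),\Gamma(B,V)\big)\to\mathbb H_q(U,V).$$

**Lemma 4.1.** *A closed subset $A'$ of a fibred homological $Z_n$-set $A$ is a fibred homological $Z_n$-set.*

*Proof.* For $q\le n$ the outer terms vanish in the exact sequence
$$\mathbb H_q(U,U\setminus A)\to\mathbb H_q(U,U\setminus A')\to\mathbb H_{q-1}(U\setminus A',U\setminus A).\qquad∎$$

Call an open set $O\subset B\times Q$ *$n$-flexible* if, for all closed $L\subset K\subset B$ and all $0\le k\le n$, every fibred map
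$$(K\times\partial I^k)\cup(L\times I^k)\to O$$
extends to a fibred map $K\times I^k\to O$.

The next lemma is the key step. Its range does not depend on the number or multiplicity of the sets in a cover, which is why Theorem B needs no dimension hypothesis. The use of higher Blakers–Massey theorems to obtain Hurewicz estimates for cubes goes back to Dundas [Du].

**Lemma 4.2.** *If $O'\subset O$ are both $n$-flexible and $n\ge1$, then*
$$\kappa:H_q\big(\Gamma(B,O),\Gamma(B,O')\big)\to\mathbb H_q(O,O')$$
*is injective for $q\le2n-1$.*

*Proof.* **Step 1.** For closed $L\subset K$, the restriction $\Gamma(K,O)\to\Gamma(L,O)$ is a Serre fibration.

To see this, let $g$ be a fibred map from $(K\times I^k\times0)\cup(L\times I^k\times I)$ to $O$. By Tietze's theorem it extends to a fibred map $\bar g:K\times I^k\times I\to B\times Q$. The set of $(b,x)$ with $\bar g(b,x,t)\in O$ for all $t$ is open and contains $L\times I^k$. Choose a Urysohn function $\lambda$ equal to $1$ on $L\times I^k$ and to $0$ outside this open set. Then $\bar g(b,x,\lambda(b,x)t)$ solves the lifting problem.

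By flexibility, the fibres of the restriction map are nonempty and $(n-1)$-connected. So this map is $n$-connected.

**Step 2.** Let $K_1,\dots,K_m$ be a closed cover of $B$. Put $K_T=\bigcap_{i\in T}K_i$ and $K_\emptyset=B$, and consider the cube $\mathcal Y(T)=\Gamma(K_T,O)$.

Sections glue over finite closed covers. So for $T\ne[m]$ the map $\mathcal Y(T)\to\lim_{T'\supsetneq T}\mathcal Y(T')$ is the restriction
$$\Gamma(K_T,O)\to\Gamma\Big(K_T\cap\bigcup_{i\notin T}K_i,\ O\Big).$$
All these maps are Serre fibrations. The cube is therefore Reedy fibrant, and these limits compute the corresponding homotopy limits.

The displayed map is always $n$-connected, and for $T=\emptyset$ it is the identity. Goodwillie's theorem therefore applies with $k([m])=2n$ and $k(T)=n$ for all other $T$. It shows that
$$\operatorname{hocolim}_{T\ne[m]}\mathcal Y(T)\to\mathcal Y([m])\quad\text{is }(m-1+2n)\text{-connected}.\tag{4.1}$$

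**Step 3.** Form the augmented total complex
$$\widehat C_q(O)=\bigoplus_{T\subset[m]}S_{q+|T|-1}(\mathcal Y(T)).$$
This is the iterated mapping cone of the cube of singular chain complexes, shifted down by $m-1$. Thus $H_q(\widehat C(O))$ is the relative homology of the map (4.1) in degree $q+m-1$. It vanishes for $q\le2n$.

The same holds for $O'$, and hence for $\widehat C(O)/\widehat C(O')$. This quotient is the mapping cone of the restriction map
$$S_*\big(\Gamma(B,O),\Gamma(B,O')\big)\to\bigoplus_{T\ne\emptyset}S_{*+|T|-1}\big(\Gamma(K_T,O),\Gamma(K_T,O')\big).\tag{4.2}$$
So (4.2) is injective on homology in degrees at most $2n-1$.

A class in $\ker\kappa$ dies in $C_*(\mathcal W;O,O')$ for some finite open cover $\mathcal W$. Choose a closed cover with $K_i\subset W_i$. Then (4.2) factors through $C_*(\mathcal W;O,O')$, so the class is zero. ∎

## 5. A fibred Hurewicz theorem for Z-sets

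Let $p$ be standard, with $B$ compact. A closed set $A\subset E$ is a *fibred $Z_n$-set* if the maps missing $A$ are dense in $\mathcal M_n$. It is then a fibred $Z_k$-set for all $k\le n$.

A *$k$-test* is a pair $(U,\beta)$, where $U\subset E$ is open and $\beta\in\mathcal M_k$ has image in $U$. A closed set $A$ *passes* the test if one of the following holds:

- $A$ meets $\beta(B\times\partial I^k)$;
- $A$ misses this set, and $\kappa[\beta]=0$ in $\mathbb H_k(U,U\setminus A)$.

Here $[\beta]$ is the homology class of the map $(I^k,\partial I^k)\to(\Gamma(B,U),\Gamma(B,U\setminus A))$ defined by $\beta$. A fibred homological $Z_k$-set passes every $k$-test.

**Theorem 5.1.** *Let $n\ge2$. A fibred $Z_n$-set $A$ that passes all $(n+1)$-tests is a fibred $Z_{n+1}$-set. In particular, a fibred $Z_2$-set that is a fibred homological $Z_l$-set is a fibred $Z_l$-set.*

Over a point, the last statement is known; see [DW, BCK].

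*Proof.* Put $\tilde A=\pi^{-1}(A)$. This is a fibred $Z_n$-set in $B\times M\cong E\times\Lambda$, since we can perturb the $E$-coordinate alone. A *tube* about a section $\sigma$ of $B\times Q$ is a set $N=\{(b,x):d(x,\sigma(b))<\eta\}$ with $\eta>0$.

**Step 1.** *If $N\subset B\times M$ is a tube, then $N$ and $N\setminus\tilde A$ are $n$-flexible.*

Let $Z\subset B\times I^k$ be closed, with $k\le n$, and let $g:Z\to N$ be fibred. Take a fibred Tietze extension $\bar g:B\times I^k\to B\times Q$. Choose a Urysohn function $\mu$ equal to $1$ on $Z$ and to $0$ outside $\bar g^{-1}(N)$. Then $g_1=\mu\bar g+(1-\mu)\sigma$ extends $g$ and has values in $N$.

Suppose also that $g$ misses $\tilde A$. Then $g_1$ misses $\tilde A$ on a closed neighbourhood $Z'$ of $Z$. Choose a Urysohn function $\lambda$ equal to $0$ on $Z$ and to $1$ outside $Z'$. Let $g_2$ be a sufficiently close approximation to $g_1$ that misses $\tilde A$. Then $(1-\lambda)g_1+\lambda g_2$ extends $g$ and has values in $N\setminus\tilde A$. This proves Step 1.

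In particular, $\Gamma(B,N\setminus\tilde A)$ is $(n-1)$-connected.

**Step 2.** Put $\Gamma=\Gamma(B,E)$ and $G=\Gamma(B,E\setminus A)$. *Every neighbourhood $\mathcal O$ of a point $s\in\Gamma$ contains a neighbourhood $\mathcal O'$ of $s$ such that every map $\partial I^{k+1}\to\mathcal O'\cap G$, $0\le k\le n$, is null-homotopic in $\mathcal O\cap G$.*

Choose a tube $N\subset B\times M$ about $\iota s$ with $\pi\Gamma(B,N)\subset\mathcal O$, and put $U=\iota^{-1}(N)$. Choose a thinner tube $N'$ about $\iota s$ with $\pi(N')\subset U$. Put $\mathcal O'=\Gamma(B,\iota^{-1}N')$.

Let $\alpha:\partial I^{k+1}\to\mathcal O'\cap G$. It suffices to contract $\iota\alpha$ in $\Gamma(B,N\setminus\tilde A)$ and apply $\pi$. For $k<n$ this is possible by Step 1.

Let $k=n$. Fill $\iota\alpha$ in the convex set $\Gamma(B,N')$ and apply $\pi$. This gives a filling $\beta:I^{n+1}\to\Gamma(B,U)$ of $\alpha$. Since $A$ passes the test $(U,\beta)$, we have $\kappa[\beta]=0$.

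The map $\iota$ sends $(U,U\setminus A)$ into $(N,N\setminus\tilde A)$, so $\kappa[\iota\beta]=0$. Since $n+1\le2n-1$, Lemma 4.2 gives $[\iota\beta]=0$. Taking boundaries, we get
$$[\iota\alpha]=0\quad\text{in }H_n\big(\Gamma(B,N\setminus\tilde A)\big).$$
This space is $(n-1)$-connected and $n\ge2$. By the classical Hurewicz theorem, $\iota\alpha$ is null-homotopic in it.

**Step 3.** We finish with the usual Eilenberg–Wilder argument. Let $u:I^{n+1}\to\Gamma$ and $\varepsilon>0$. By Step 2 and compactness, there are numbers $0<\varepsilon_0<\dots<\varepsilon_{n+1}=\varepsilon$ with the following property. For $s\in u(I^{n+1})$ and $k\le n$, every $k$-sphere in $G\cap\operatorname{Ball}(s,2\varepsilon_k)$ contracts in $G\cap\operatorname{Ball}(s,\varepsilon_{k+1})$.

Triangulate $I^{n+1}$ so that the $u$-image of each simplex has diameter less than $\varepsilon_0$. Define $u':I^{n+1}\to G$ by induction over skeleta, sending each $k$-simplex within $\varepsilon_k$ of the $u$-image of its barycentre. The induction starts because $G$ is dense in $\Gamma$. Then $u'$ is $2\varepsilon$-close to $u$. ∎

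## 6. Proof of Theorem B

### Necessity

Over a small compact neighbourhood $K$, a bundle has the form $K\times M_0$ with $M_0$ a compact $Q$-manifold. Identify $M_0$ with $M_0\times Q$ [Ch], and let $\theta^j_t$ act on the last factor. Then (F1) follows from (2.1).

Any $f\in\mathcal M_n$ is approximated by $\theta^0_sf$ with $s>0$ small. Let $A$ be the image of $\theta^0_sf$. A relative cycle of $(U,U\setminus A)$ has compact carrier in $U$, and its boundary has compact carrier in $U\setminus A$. For a short time the homotopy $\theta^1_t$ keeps these carriers in $U$ and $U\setminus A$ respectively. By (2.1) it moves the whole cycle off $A$.

Thus $\mathbb H_*(U,U\setminus A)=0$, which proves (F2). The same argument in each fibre proves (F2′).

### Sufficiency

By Lemma 2.2 we may assume that $B$ is compact, $p$ is standard, and (F1) and (F2) hold over $B$. Say that a map passes a test if its image does. We first note:
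$$\text{for every test and every }n,\text{ the maps passing the test are dense in }\mathcal M_n.\tag{6.1}$$
Indeed, given a $k$-test and $f\in\mathcal M_n$, take $l\ge\max(n,k,2)$. Compose $f$ with the projection $I^l\to I^n$, approximate using (F2), and restrict to the face $I^n$. By Lemma 4.1 the resulting map passes the test.

The Baire category argument in the next lemma follows the unfibred one in [KV].

**Lemma 6.1.** *Let $p$ be a standard fibration over a compact metrizable base, satisfying (F1). Let $\mathcal B$ be a countable base of $E$ closed under finite unions, and let $\mathcal D_k\subset\mathcal M_k$ be countable dense sets. Suppose (6.1) holds for the tests $(U,\beta)$ with $U\in\mathcal B$ and $\beta\in\bigcup_k\mathcal D_k$. Then $p$ is a $Q$-manifold bundle.*

*Proof.* Each $\mathcal M_n$ is separable and completely metrizable. Fix a test. The maps satisfying its first alternative form a closed set.

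The maps satisfying the second alternative form an open set. Indeed, that alternative is witnessed by a chain equation
$$\kappa\beta=Dw+v,\tag{6.2}$$
where $w$ is carried by $U$ and $v$ has compact carrier in $U\setminus\operatorname{im}f$. The same equation works for all maps near $f$.

So the maps passing a given test form a $G_\delta$-set. By Baire's theorem, those passing all the listed tests form a dense $G_\delta$-set $\mathcal R_n\subset\mathcal M_n$.

Every $f\in\mathcal R_n$ passes all tests. To see this, let $(U,\beta)$ be a $k$-test such that $\beta(B\times\partial I^k)$ misses $\operatorname{im}f$. Choose $U'\in\mathcal B$ with $\operatorname{im}\beta\subset U'\subset U$. If $\beta'\in\mathcal D_k$ is close to $\beta$, the homotopy $\pi((1-t)\iota\beta+t\iota\beta')$ is defined, stays in $U'$, and keeps the boundary off $\operatorname{im}f$. Thus $\kappa[\beta]$ is the image of $\kappa[\beta']=0$.

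Next take a countable base $\{\mathcal O_i\}$ of nonempty open sets in $\mathcal M_2$. For each $i$, consider the maps in $\mathcal M_2$ whose image misses the image of some member of $\mathcal O_i$. They form an open set, which is dense by (F1). The image of a map lying in all these sets is a fibred $Z_2$-set.

Intersect with $\mathcal R_2$ and apply Theorem 5.1 repeatedly. We obtain a dense sequence $(g_i)$ in $\mathcal M_2$ whose images are fibred $Z_l$-sets for every $l$.

Now fix $n$. The maps $f\in\mathcal R_n$ that miss every $\operatorname{im}g_i$ form a dense $G_\delta$-set. The image of such an $f$ is a fibred $Z_2$-set, because $(g_i)$ is dense. By Theorem 5.1 it is a fibred $Z_n$-set.

Given two members of $\mathcal M_n$, approximate the first by such an $f$ and then move the second off $\operatorname{im}f$. This proves the fibred $DD^nP$, and [TW] applies. ∎

This proves Theorem B for metrizable bases. For a general compact $B$, we show that $p$ is pulled back from a fibration to which Lemma 6.1 applies.

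The maps
$$R_b\in C(X\times I,X),\qquad h_b\in C(M,X\times\Lambda),\qquad h_b^{-1}(r_b\times\mathrm{id})\in C(X\times\Lambda,M)$$
depend continuously on $b$. These function spaces are metrizable in the compact-open topology. Let $B_0$ be the image of $B$ in their product. The same formulas define a standard fibration $E_0\to B_0$ whose pullback to $B$ is $p$.

We construct successively finer compact metrizable quotients $B_i$ of $B$, and let $E_i$ be the pullback of $E_0$ to $B_i$. At stage $i$, choose a countable base $\mathcal B_i$ of $E_i$ closed under finite unions, and countable dense sets $\mathcal D_{k,i}\subset\mathcal M_k(E_i)$. Choose them to contain the pullbacks of their predecessors. Then make the following countably many choices over $B$.

1. For $f,g\in\mathcal D_{2,i}$ and $j\ge1$, use (F1) to choose disjoint $1/j$-approximations to their pullbacks.
2. For $f\in\mathcal D_{n,i}$, $j\ge1$, and a test from $\mathcal B_i\times\mathcal D_{k,i}$, use (6.1) to choose a $1/j$-approximation to the pullback of $f$ that passes the pulled-back test. If it passes by the second alternative, also choose an equation (6.2) on a finite cover by cozero sets, together with functions defining that cover.

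A fibred map on $K\times P$, with $P$ a cube or simplex, is a map $K\to C(P,X)$. So these choices involve countably many maps from closed subsets of $B$ to separable metric spaces. Embed each target in $Q$ and extend each map over $B$. Let $B_{i+1}$ be the image of $B$ under the diagonal product of these extensions and $B\to B_i$. All the chosen maps and covers descend to $B_{i+1}$.

The equations (6.2) descend too. Indeed, a surjection $\phi$ of compact Hausdorff spaces maps $\overline{\phi^{-1}W}$ onto $\overline W$ for every open $W$. So pullback is injective on the section spaces involved, and hence on chains. Thus the chosen maps are disjoint, or pass their tests, already over $B_{i+1}$.

Put $B_\omega=\varprojlim B_i$ and $E_\omega=\varprojlim E_i$. The pullbacks of the $\mathcal B_i$ form a countable base of $E_\omega$ closed under finite unions.

The pullbacks of the $\mathcal D_{k,i}$ are dense in $\mathcal M_k(E_\omega)$. For given $f$, the Stone–Weierstrass theorem approximates the $Q$-coordinate of $\iota f$ by a map factoring through some $B_i\times I^k$, and we can then apply $\pi$.

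Disjointness and passing a test are preserved by surjective pullback. So $E_\omega\to B_\omega$ satisfies the hypotheses of Lemma 6.1. It is a $Q$-manifold bundle, and so is its pullback $p$. ∎

## 7. Proof of Theorem C

Necessity of (F2′) was shown in Section 6. Sufficiency follows from Theorem B, Lemma 2.2 and the next proposition.

**Proposition 7.1.** *Let $p$ be standard over a compact space $B$ with $\dim_{\mathbb Z}B<\infty$. Let $A\subset E$ be closed, with each $A\cap E_b$ a homological $Z_\infty$-set in $E_b$. Then $\mathbb H_*(U,U\setminus A)=0$ for all open $U$.*

*Proof.* Put $V=U\setminus A$ and $\mathcal S_*=\mathcal S_*(U,V)$. We first show that the homology presheaves of $\mathcal S_*$ have zero stalks.

Let $z$ be a relative cycle defined near $b$, and let $K$ be a small closed neighbourhood of $b$. Write $\tilde s$ for the $M$-coordinate of $\iota s$. Deform the sections occurring in $z$ by
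$$s_t(b')=\pi\big(b',(1-t)\tilde s(b')+t\tilde s(b)\big),\qquad b'\in K.$$
These sections form a compact family. So for small $K$ the homotopy is defined, keeps $z$ in $U$, and keeps $\partial z$ in $V$.

The homotopy ends at $e(z_b)$. Here $z_b$ is the value of $z$ at $b$, and $e:E_b\to\Gamma(K,E)$ is given by $e(x)(b')=\pi(b',\iota_bx)$. By hypothesis, $z_b=\partial w+v$ with $w$ in $U\cap E_b$ and $v$ in $V\cap E_b$. After shrinking $K$, the chain $e(w)$ lies in $U$ and $e(v)$ lies in $V$. So $z$ is a relative boundary near $b$.

We use three standard facts about a compact space [Sp, Chapter 6; Br, §§II.16, III.4].

- A Čech cochain with values in a presheaf with zero stalks vanishes after refinement.
- The Čech cohomology of a presheaf equals the cohomology of its associated sheaf.
- The cohomology of every sheaf vanishes in degrees above $\dim_{\mathbb Z}$.

Let $c=c^0+\dots+c^l$ be a cycle in $C_q(\mathcal W;U,V)$, where $c^i$ has Čech degree $i$. Adding zero terms, assume $l>\dim_{\mathbb Z}B$.

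If $c^i$ is the first nonzero term and $i<l$, then $\partial c^i=0$. By the first fact, $c^i=\partial w^i$ after refinement. Subtracting $\pm Dw^i$ removes $c^i$ and otherwise changes only $c^{i+1}$.

After finitely many steps, $c=c^l$. This is a Čech $l$-cocycle with values in the presheaf of $\partial$-cycles of $\mathcal S_{q+l}$. By the other two facts, after refinement $c=\delta y$ with $\partial y=0$. Hence $c=Dy$. ∎

## 8. Both conditions must be fibred

**Example 8.1.** *There is a fibration over a compact metric space with all fibres $Q$ that satisfies (F2) locally but is not a bundle.*

Dranishnikov [D2] constructed an infinite-dimensional compact metric space $B$ with $\dim_{\mathbb Z}B<\infty$. It is not a C-space. Indeed, it is a cell-like image of a finite-dimensional compactum [Wa], and cell-like maps onto C-compacta do not raise dimension [A].

Choose covers witnessing the failure of property C, and form the fibration (3.1). By Section 3 it has no two disjoint sections. By [R] it is therefore not locally trivial.

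Setting all coordinates beyond the $l$-th equal to $0$ gives fibred maps converging uniformly to the identity. Their images meet each fibre in a $Z$-set, since a distant coordinate can be moved to a nonzero value. So (F2′) holds over every closed subset of $B$. By Proposition 7.1, (F2) holds locally.

**Example 8.2.** *For every $k$ there is a fibration over a compact metric space with all fibres $Q$ that has the fibred $DD^kP$ and (F2′) over every closed set but is not a bundle.*

We use the classical Euler class obstruction; compare [DD, D1]. Put $m=2k+1$ and $B=(\mathbb{RP}^1)^{\mathbb N}$. Regard each coordinate $b_i$ as a line in $\mathbb R^2$, let $\mathbb D$ be the closed unit disk, and put
$$E_b=[-1,1]^m\times\prod_i(b_i\cap\mathbb D).$$
Orthogonal projections make this an elementary fibration whose ambient space is an AR. So fibred maps over closed subsets of $B$ extend over $B$. Condition (F2′) follows by truncation, as in Example 8.1.

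Let $\xi_l$ be the vector bundle over $(\mathbb{RP}^1)^l$ with fibre $\mathbb R^m\oplus b_1\oplus\dots\oplus b_l\subset\mathbb R^{m+2l}$. Let $P_b$ be the orthogonal projection onto this fibre.

Any two maps in $\mathcal M_k$ can be approximated, for some $l$, by smooth maps $f,g$ into $\xi_l$ that depend only on $b_1,\dots,b_l$ and $I^k$. To do so, first truncate, then freeze the distant base coordinates, then smooth and shrink slightly.

Consider the vectors $v$ for which $f(b,x)+P_bv=g(b,y)$ has a solution. They form a smooth image of a manifold of dimension $l+2k+l<m+2l$. By Sard's theorem, $f+Pv$ and $g$ have disjoint images for arbitrarily small $v$. This proves the fibred $DD^kP$.

If $E$ were a bundle, it would be trivial by [R]. Then the fibred map $(b,x)\mapsto(x,0)$, with $x\in[-1,1]^m$, and the zero section would have close disjoint approximations.

By compactness, for some $l$ the $\xi_l$-component of their difference never vanishes. Freezing the remaining base coordinates gives a nowhere zero section of $\xi_l$ over $(\mathbb{RP}^1)^l\times[-1,1]^m$. On the boundary it is homotopic to $(x,0)$ through nowhere zero sections. So the relative mod 2 Euler number is $0$.

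However, the Möbius bundle has a section $\sigma$ with exactly one zero, which is transverse. The section $(x,\sigma(b_1),\dots,\sigma(b_l))$ then shows that this Euler number is $1$, a contradiction.
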